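\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dv}{\mathrm{div}\,}
\newcommand{\val}{\mathrm{val}}
\newcommand{\mult}{\mathrm{mult}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\title{Non-degenerate discriminants of finite morphisms\\ from normal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Consider a finite morphism $(f,g)$ from a germ of normal complex surface to $(\bC^2,0)$. We decide from its resolution graph whether the discriminant is Kouchnirenko non-degenerate for all, for some, or for none of the equisingular morphisms. When the source is smooth, the first case occurs exactly when the compact edges of the Newton diagram of the discriminant have no interior lattice points. When the source is smooth or a rational singularity, we also find all the initial Newton polynomials of discriminants in every equisingularity class.
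\end{abstract}

\section{Introduction}

Consider a germ $(S,o)$ of normal complex surface and a finite morphism $\varphi=(f,g)\colon(S,o)\to(\bC^2,0)$, written $u=f$, $v=g$. The curves $f=0$ and $g=0$ may be singular, reducible and non-reduced. The divisor of $df\wedge dg$ is the \emph{jacobian curve} of $\varphi$. An equation $\cD(u,v)$ of its direct image is the \emph{discriminant}. The Newton diagram of $\cD$, first studied by Teissier \cite{T}, is determined by the resolution graph of $\varphi$ (see \cite{Mi}, \cite{Gw}, \cite{GP}). In general the non-degeneracy of $\cD$, in the sense of Kouchnirenko \cite{K} and in the coordinates $(u,v)$, is not.

Garc\'{\i}a Barroso, Gwo\'zdziewicz and Lenarcik \cite{GGL} studied non-degeneracy when $S=\bC^2$, the curve $f=0$ is smooth and $g=0$ is reduced. Their main theorem says that, for irreducible $g$, it is equivalent to the absence of interior lattice points on the compact edges of the diagram. For reducible $g$ they showed that this fails, and they tested factors of $\cD$ by means of critical values of auxiliary polynomials. Discriminants of some further families of branches were computed in \cite{GH}. For general morphisms, the initial Newton polynomial of $\cD$ depends, up to rescaling, only on the divisors of $f$ and $g$. This is due to Gryszka, Gwo\'zdziewicz and Parusi\'nski \cite{GGP} in the plane and to Garc\'{\i}a Barroso and Popescu-Pampu \cite{GP} on normal surfaces. Delgado and Maugendre \cite{DM1}, \cite{DM2} described the discriminant of a given morphism through special members of pencils. Here we settle the question of non-degeneracy for every equisingularity class, with no assumption on $S$, $f$ or $g$.

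\medskip

Let $\pi\colon X\to S$ be the minimal resolution for which $\Sigma=\pi^{-1}(\{fg=0\})$ has smooth components $E_i$ and normal crossings. Its dual graph $\Gamma$ has a \emph{vertex} for each compact component, an \emph{arrow} for each of the other components, and an edge for each double point of $\Sigma$. We decorate vertices and arrows with the vectors $V_i=(a_i,b_i)$ of vanishing orders of $f$ and $g$ along $E_i$, and vertices also with the genus $p_i$ of $E_i$. Two morphisms are \emph{equisingular} if their decorated graphs are isomorphic. For $S=\bC^2$ this is the usual equisingularity of pairs of curves. For singular $S$, the analytic type of the source may vary within a class.

We write $j\sim i$ for the neighbours of a vertex $i$, arrows included and counted once for each edge. Their number is the valence $\val(i)$. Put
\begin{gather*}
m_i=\gcd(a_i,b_i),\qquad w_i=V_i/m_i,\\
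c_i=2p_i-2+\val(i),\qquad d_i=\tfrac12\sum_{j\sim i}|\det(w_i,V_j)|.
\end{gather*}
A vertex is a \emph{node} if $c_i>0$, and a \emph{leaf} if $p_i=0$ and $\val(i)=1$. An edge is \emph{flat} if the vectors at its ends are proportional. We call $\Gamma$ \emph{mild} if
\begin{enumerate}
\item[(M1)] every flat edge joins a vertex $i$ with $m_i=2$ to a leaf $j$ with $m_j=1$, and
\item[(M2)] $m_i=1$ for every vertex $i$ that has positive genus or at least three non-flat edges.
\end{enumerate}

\begin{Theorem}\label{main}
Let $\varphi$ be any finite morphism from a germ of normal surface to $(\bC^2,0)$, and let $\Gamma$ be its graph.
\begin{enumerate}
\item[(i)] Some morphism equisingular to $\varphi$ has a non-degenerate discriminant if and only if $\Gamma$ is mild.
\item[(ii)] Every morphism equisingular to $\varphi$ has a non-degenerate discriminant if and only if $\Gamma$ is mild, different nodes have different vectors $w_i$, and each node satisfies $c_i=1$ or $m_id_i=2$.
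\end{enumerate}
\end{Theorem}

\noindent In the plane this gives the lattice point criterion for arbitrary pairs of curves.

\begin{Theorem}\label{plane}
Assume that $S=\bC^2$ or, more generally, that the link of $S$ is an integral homology sphere. Then the following are equivalent:
\begin{enumerate}
\item[(a)] the compact edges of the Newton diagram of $\cD$ have no interior lattice points;
\item[(b)] every morphism equisingular to $\varphi$ has a non-degenerate discriminant.
\end{enumerate}
If $fg=0$ has only two branches, of any multiplicities, they are also equivalent to
\begin{enumerate}
\item[(c)] the discriminant of $\varphi$ is non-degenerate.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{two}
Let $f,g\in\bC\{x,y\}$ be irreducible, coprime and both singular. The discriminant of $(f,g)$ is non-degenerate if and only if the two branches have multiplicity two and different tangents.
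\end{Corollary}

\noindent The main theorem of \cite{GGL} is the equivalence of (a) and (c) for two plane branches, one of them smooth. This equivalence fails for three branches (Example~\ref{ex-three}). The equivalence of (a) and (b) fails on the quadratic cone (Example~\ref{ex-cone}).

\medskip

Section~\ref{prelim} collects notation and an existence lemma for branched coverings. In Section~\ref{formula} we factor the weighted initial forms of $\cD$ and find inequalities satisfied by the exponents. In Section~\ref{realization} we prove that these are the only restrictions if $S$ is smooth, if $S$ is a rational singularity, or if $\Gamma$ is mild (Theorem~\ref{all}). This lists all initial Newton polynomials in those classes, degenerate or not. Theorem~\ref{main} is proved in Section~\ref{general}. The last section contains the proofs of Theorem~\ref{plane} and Corollary~\ref{two}.

\section{Preliminaries}\label{prelim}

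If $\Gamma$ has no vertex, then $\varphi=(x^a,y^b)$ in suitable coordinates, $\cD$ is a monomial and our statements are trivial. We leave this case aside.

\subsection{Root divisors}

A \emph{weight} is a pair $w=(k,l)$ of coprime positive integers. Give $u$ degree $k$ and $v$ degree $l$. The part of lowest degree of $\cD$ is a monomial times
\[
\prod_{t\in\bC^*}(v^k-tu^l)^{R_w(t)} .
\]
We call $R_w=\sum_t R_w(t)[t]$ the \emph{root divisor} of $\varphi$ of weight $w$. Its degree is the lattice length of the face of the Newton diagram orthogonal to $w$. Thus $\cD$ is \emph{non-degenerate} if and only if $R_w(t)\le1$ for all $w$ and $t$. Condition (a) of Theorem~\ref{plane} says that $\deg R_w\le 1$ for all $w$.

The \emph{initial Newton polynomial} of $\cD$ is the sum of its terms on the compact faces of the diagram. Up to a constant factor, it is determined by the root divisors and the largest monomial dividing $\cD$. This monomial depends only on $\Gamma$. Indeed, an arrow with vector $(a,0)$ attached to the vertex $i$ occurs $a-1$ times in the jacobian curve and covers $u=0$ with degree $b_i$, and symmetrically for $g$.

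\subsection{The resolution graph}

The divisors of $f$ and $g$ on $X$ have intersection number zero with every compact curve. So at each vertex
\begin{equation}\label{balance}
\sum_{j\sim i}V_j=-E_i^2\,V_i .
\end{equation}
In particular $\Gamma$ determines the self-intersections. By minimality, $E_i^2\le-2$ if $i$ is a leaf, and also if $E_i$ is rational of valence two with two different neighbours. The graph is connected and has arrows. The edge of an arrow is never flat.

For a weight $w=(k,l)$ choose $w'=(k',l')\in\bZ^2$ with $\det(w,w')=1$, and put $h=f^{l'}g^{-k'}$, $\phi=g^kf^{-l}$. Then
\begin{equation}\label{hphi}
f=h^k\phi^{k'},\qquad g=h^l\phi^{l'} .
\end{equation}
If $w_i=w$, then $\phi$ restricts to a nonzero meromorphic function $\Phi_i$ on $E_i$. Its order at a point of $E_i\cap E_j$ is
\[
n_{ij}=\det(w_i,V_j),
\]
and it has no other zeros or poles. Hence $\sum_{j\sim i}n_{ij}=0$ and $\deg\Phi_i=d_i$. We call $i$ and $E_i$ \emph{constant} if $d_i=0$, that is, if all edges at $i$ are flat.

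\begin{Lemma}\label{leaves}
If (M1) holds, the constant vertices are exactly the leaves.
\end{Lemma}

\begin{proof}
A leaf is constant by (\ref{balance}). By (M1), any other constant vertex would have only leaves as neighbours. Then $\Gamma$ would have no arrows.
\end{proof}

\begin{Lemma}\label{monomial}
At the double point of a non-flat edge $ij$ there are local coordinates in which $f=x^{a_i}y^{a_j}$ and $g=x^{b_i}y^{b_j}$.
\end{Lemma}

\begin{proof}
Start with $f=e^{\alpha}x^{a_i}y^{a_j}$ and $g=e^{\beta}x^{b_i}y^{b_j}$, where $\alpha,\beta$ are holomorphic. Solve $a_i\xi+a_j\eta=\alpha$, $b_i\xi+b_j\eta=\beta$, and take $xe^{\xi}$, $ye^{\eta}$ as coordinates.
\end{proof}

\subsection{Branched coverings}

For a partition $\lambda$ of $d$ with $\ell(\lambda)$ parts put $|\lambda|=d-\ell(\lambda)$. For a permutation $\sigma$ of cycle type $\lambda$ put $|\sigma|=|\lambda|$. We use the following classical theorem (see Edmonds, Kulkarni and Stong \cite[Sections 4 and 5]{EKS}).
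\begin{quote}
$(*)$ If $d+1-\ell(\lambda)-\ell(\mu)$ is even and non-negative, there are permutations of types $\lambda$ and $\mu$ whose product is a $d$-cycle.
\end{quote}
The next lemma is a variant of results of \cite[Section 4]{EKS}, and its second step follows the method of that paper.

\begin{Lemma}\label{hurwitz}
Let $\lambda,\mu$ be partitions of $d\ge1$ and let $p\ge0$ be an integer. Let $B$ be a divisor on $\bC^*$ of degree $2p-2+\ell(\lambda)+\ell(\mu)$ with $0\le B(t)\le d-1$ for all $t$. Then some connected compact Riemann surface of genus $p$ has a meromorphic function with zeros of orders $\lambda$, poles of orders $\mu$, and exactly $d-B(t)$ points over each $t\in\bC^*$.
\end{Lemma}

\begin{proof}
Write $B=r_1[t_1]+\dots+r_s[t_s]$ with distinct $t_j$ and $s\ge1$, allowing $r_j=0$. The number $N=|\lambda|+|\mu|+\sum r_j$ equals $2d-2+2p$. By Riemann's existence theorem it suffices to prove the following, whenever $N$ is even, $N\ge2d-2$ and $0\le r_j\le d-1$. There are permutations $\sigma,\rho_1,\dots,\rho_s,\tau$ with product $1$, generating a transitive group, such that $\sigma,\tau$ have types $\lambda,\mu$ and $|\rho_j|=r_j$.

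\smallskip
\emph{Step 1: $s=1$.} Such a triple amounts to a connected bipartite graph, cellularly embedded in a closed oriented surface, with black degrees $\lambda$, white degrees $\mu$ and $F=d-r_1\ge1$ faces. The hypothesis says that $d+2-\ell(\lambda)-\ell(\mu)-F$ is even and non-negative. We show by induction on $d$ that the graph exists, and that one can moreover require a prescribed black vertex and a prescribed white vertex to lie on a common face.

For $F=1$ this is $(*)$. Let $F\ge2$. Then $\ell(\lambda)+\ell(\mu)\le d$, so each colour has a vertex of degree at least two. Each of the following reductions preserves the hypothesis.
\begin{itemize}
\item If both prescribed vertices have degree at least two, lower both degrees and $F$ by one. In the graph given by induction, join the two vertices across a common face.
\item If exactly one has degree one, delete it and lower the degree of the other by one. In the graph given by induction, join them by a pendant edge.
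\item If both have degree one, delete them, and lower by one the degrees of a black and a white vertex of degree at least two. By induction the latter two can be put on a common face. Attach two pendant edges inside that face.
\end{itemize}

\emph{Step 2: induction on $s\ge2$.} It is enough to find $\sigma,\rho_1$ of the required kind such that the type $\lambda'$ of $\sigma\rho_1$, together with $\mu,r_2,\dots,r_s$, satisfies the hypothesis. We can then conjugate $\sigma,\rho_1$ to match a solution of the smaller problem.

If $|\lambda|+r_1\le d-1$, let $\rho_1$ be an $(r_1+1)$-cycle meeting $r_1+1$ different cycles of $\sigma$. Then $|\lambda'|=|\lambda|+r_1$ and $N$ is unchanged. The case $|\mu|+r_s\le d-1$ is symmetric. In the remaining case both sums are at least $d$. Choose any $\lambda'$ with $|\lambda'|\in\{d-2,d-1\}$ and $|\lambda'|\equiv|\lambda|+r_1\pmod 2$. Both $(\lambda,\lambda';r_1)$ and $(\lambda',\mu;r_2,\dots,r_s)$ satisfy the hypothesis, and Step 1 provides $\sigma$ and $\rho_1$.
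\end{proof}

\section{Factorization of the initial forms}\label{formula}

In this section we compute $R_w$ from the functions $\Phi_i$. The degree of $R_w$ is known from \cite{Mi} and its support from \cite{DM1}, \cite{GP}. In the plane its coefficients were expressed by Milnor numbers in \cite{GGP}. We need a local form of these facts.

Fix a weight $w$. Let $\Sigma_w$ be the union of the compact curves $E_i$ with $w_i=w$, with the non-flat double points removed. Near $\Sigma_w$ the functions $h$ and $\phi$ are holomorphic, $\phi$ has no zeros, and $\dv h=\sum m_iE_i$. A \emph{cluster} over $(w,t)$ is a connected component of $\Sigma_w\cap\{\phi=t\}$. It is either a point or a union of constant curves.

\begin{Proposition}\label{local}
We have $R_w(t)=\sum_K\nu(K)$, where $K$ runs over the clusters over $(w,t)$ and
\begin{equation}\label{nu}
\nu(K)=\sum_{E_i\subset K}m_ic_i+\sum_{i:\,d_i>0}\ \sum_{P\in K\cap E_i}m_i\,(\mult_P\Phi_i-1+\delta_P).
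\end{equation}
Here $\mult_P$ is the local degree, $\delta_P=1$ if $P$ is a double point of $\Sigma$, and $\delta_P=0$ otherwise. Moreover $\nu(K)\ge0$ for every cluster.
\end{Proposition}

\begin{proof}
The form $\omega=\frac{df}{f}\wedge\frac{dg}{g}$ is a holomorphic section of the line bundle $\Omega^2_X(\Sigma)$. Write its divisor as $W=J+W_0$, where $W_0$ is supported on $\Sigma$ and $J$ has no component in $\Sigma$. Then $J$ is the strict transform of the part of the jacobian curve not contained in $fg=0$. By Lemma~\ref{monomial}, $W$ avoids the non-flat double points. So $W_0$ consists of constant curves, and every branch of $J$ passes through a cluster.

Let $\gamma$ be a branch of $J$ through a cluster over $(w,t)$, and let $n$ be the order of $h$ on its normalization. By (\ref{hphi}), $f$ and $g$ have orders $nk$ and $nl$ on $\gamma$, and $g^k/f^l$ tends to $t$. Hence the direct image of $\gamma$ has initial Newton polynomial $(v^k-tu^l)^n$. It follows that $R_w(t)=\sum_K\nu(K)$, if we define $\nu(K)\ge0$ as the sum of the local intersection numbers of $J$ and $\dv h$ at the points of $K$.

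To obtain (\ref{nu}) we work in a small neighbourhood of $K$. There $W_0$ has compact support, so $W_0\cdot\dv h=0$ and $\nu(K)=\sum m_i\,W\cdot E_i$. If $E_i\subset K$, adjunction gives $W\cdot E_i=2p_i-2+\val(i)=c_i$. Let now $d_i>0$. The residue identifies $\Omega_X^2(\Sigma)|_{E_i}$ with the bundle of $1$-forms on $E_i$ having at most simple poles at the double points. Since $\omega=\frac{dh}{h}\wedge\frac{d\phi}{\phi}$, its residue is $m_i\,d\Phi_i/\Phi_i$. As a section of that bundle it vanishes at $P\in K\cap E_i$ to order $\mult_P\Phi_i-1+\delta_P$.
\end{proof}

\begin{Definition}\label{labelling}
Let $\varepsilon_i$ be the number of non-flat edges at the vertex $i$. A \emph{labelling} of $\Gamma$ assigns a number $t_e\in\bC^*$ to each flat edge $e$, and a divisor $B_i$ on $\bC^*$ of degree $2p_i-2+\varepsilon_i$ to each vertex $i$. Writing $T_i=\sum[t_e]$ for the sum over the flat edges at $i$, we require:
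\begin{enumerate}
\item[(L1)] if $d_i=0$, all edges at $i$ have the same label $t$, and $B_i=(2p_i-2)[t]$;
\item[(L2)] if $d_i>0$, then $0\le B_i(t)\le d_i-1$ and $B_i(t)+T_i(t)\le d_i$ for all $t\in\bC^*$.
\end{enumerate}
\end{Definition}

\noindent The morphism $\varphi$ defines a labelling. Let $t_e$ be the common value of $\Phi_i$ and $\Phi_j$ at the double point of the flat edge $e=ij$. For $d_i=0$ define $B_i$ by (L1), and for $d_i>0$ put $B_i(t)=d_i-\sharp\,\Phi_i^{-1}(t)$. The degree of $B_i$ is given by the Riemann--Hurwitz formula. Condition (L2) holds because $\Phi_i^{-1}(t)$ is non-empty and contains $T_i(t)$ double points. Summing (\ref{nu}) over the clusters we get:

\begin{Corollary}\label{global}
The root divisors of $\varphi$ are obtained from its labelling by
\begin{equation}\label{R}
R_w=\sum_{i:\,w_i=w}m_i\,(B_i+T_i).
\end{equation}
In particular $\deg R_w=\sum_{w_i=w}m_ic_i$ depends only on $\Gamma$.
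\end{Corollary}

\section{Realization of initial Newton polynomials}\label{realization}

Smooth germs are counted among rational singularities. If $S$ is smooth, then so is the source of any equisingular morphism, because its exceptional divisor can be blown down in the same way.

\begin{Theorem}\label{all}
Assume that $S$ is a rational singularity or that $\Gamma$ is mild. Then every labelling of $\Gamma$ comes from a morphism equisingular to $\varphi$. Hence the families of root divisors $(R_w)_w$ occurring in the class of $\varphi$ are exactly those given by (\ref{R}) for some labelling.
\end{Theorem}

\noindent We construct the morphism by plumbing. A \emph{piece} for a set $Z$ of vertices is a smooth surface containing compact curves $C_i$, $i\in Z$, with two holomorphic functions $f,g$ defined near $\bigcup C_i$. We require that $fg=0$ be a normal crossing curve, made of the $C_i$ and of one transverse disc for each edge leaving $Z$. The genera, incidences and vanishing orders must be those prescribed by $\Gamma$; the disc of an edge $ij$ with $j\notin Z$ has orders $V_j$.

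Two pieces \emph{match} at an edge joining their sets if their germs at the corresponding double points are isomorphic, by a map which preserves $f,g$ and exchanges the compact curve with the disc. By Lemma~\ref{monomial}, \emph{pieces always match at non-flat edges}.

\begin{Lemma}\label{glue}
Suppose that the vertices of $\Gamma$ are partitioned into sets, that each set has a piece, and that the pieces match at all edges between different sets. Then they glue to the minimal resolution of a finite morphism with graph $\Gamma$.
\end{Lemma}

\begin{proof}
For each edge between different sets we have coordinates $(x,y)$ on both pieces in which $f,g$ have the same expressions. The compact curve is $x=0$ in the first piece and $y=0$ in the second. For small $\delta>0$ remove $\{|x|=\delta,\ |y|\le\delta\}$ from the first piece and $\{|x|\le\delta,\ |y|=\delta\}$ from the second, and identify the two open bidiscs of radius $\delta$. The graph of this identification is closed, so we obtain a Hausdorff complex surface.

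Near the union of the compact curves we now have functions $f,g$ whose divisors have graph $\Gamma$. By (\ref{balance}) the intersection matrix is that of $\pi$, so it is negative definite. By Grauert's criterion \cite{Gr} the compact curves contract to a normal point, and $f,g$ descend. Their common zero is isolated, so they define a finite morphism. The resolution is minimal, since minimality is read from the graph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{all}]
Fix a labelling. For each vertex $i$ we choose a compact Riemann surface $C_i$ of genus $p_i$, a meromorphic function $\Psi_i$ on it, and distinct marked points indexed by the edges at $i$.

If $d_i=0$, the curve and the points are arbitrary, and $\Psi_i$ is the constant $t$ of (L1). If $d_i>0$, apply Lemma~\ref{hurwitz} to $B_i$ and to the two partitions of $d_i$ given by the positive and by the negative numbers $n_{ij}$. Mark the zeros and poles of the resulting function $\Psi_i$ by the corresponding non-flat edges. For each flat edge $e$ mark a point of $\Psi_i^{-1}(t_e)$. By (L2) these points can be chosen distinct.

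It remains to construct matching pieces, with these curves and with double points at the marked points, such that $\Phi_i=\Psi_i$ for all $i$.

\smallskip
\emph{Case 1: $S$ is rational.} Here $\Gamma$ is a tree and every $C_i$ is $\bP^1$. Plumb line bundles of degrees $E_i^2$ over the curves $C_i$ at the marked points, and represent the arrows by fibres. Rationality depends only on the resolution graph \cite{A}, so this surface resolves a rational singularity. On such a resolution $H^1(\mathcal O)=0$. By the exponential sequence, a divisor having degree zero on every compact curve is therefore principal near the exceptional set. By (\ref{balance}) we obtain functions $\tilde f,\tilde g$ with the divisors prescribed by $\Gamma$.

The associated functions $\tilde\Phi_i$ have the same divisors as the $\Psi_i$, so $\Psi_i=\kappa_i\tilde\Phi_i$ with $\kappa_i\in\bC^*$. Evaluating at the double point of a flat edge $ij$ gives $\kappa_i=\kappa_j$. Partition the vertices into the connected components $Z$ that remain when the non-flat edges are deleted. On each $Z$ both $w_i=(k,l)$ and $\kappa_i=\kappa$ are constant. A neighbourhood of $\bigcup_{i\in Z}C_i$ with the functions $(\tilde f,\kappa^{1/k}\tilde g)$ is then a piece with $\Phi_i=\Psi_i$. Edges between different sets are non-flat, so the pieces match.

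\smallskip
\emph{Case 2: $\Gamma$ is mild.} We take one piece for each vertex. Let first $d_i>0$ and $w_i=w$. For each edge $e=ij$ at $i$, with marked point $P_e$, write $V_j=\eta_e w+n_{ij}w'$ with $\eta_e\in\bZ$. By (\ref{balance}) the degree of $G=\sum\eta_eP_e$ is divisible by $m_i$. The Jacobian of $C_i$ is a divisible group, so $\mathcal O(G)\cong L^{\otimes m_i}$ for some line bundle $L$.

The canonical meromorphic section of $\mathcal O(G)$ defines a meromorphic function $h$ on the total space of $L^{-1}$. Its divisor is $m_iC_i+\sum\eta_eF_e$, where $C_i$ is the zero section and $F_e$ is the fibre over $P_e$. Let $\phi$ be the pull-back of $\Psi_i$, and define $f,g$ by (\ref{hphi}). These functions have orders $V_i$ along $C_i$, orders $V_j$ along $F_e$, and no other zeros or poles. So they are holomorphic and give a piece with $\Phi_i=\Psi_i$.

By Lemma~\ref{leaves} and (M1), every other vertex is a leaf $j$ with $m_j=1$, joined by an edge $e$ to a non-constant vertex $i$ with $m_i=2$. Then $\eta_e=1$. Near $P_e$, in a coordinate $y$ on $C_i$ and a suitable fibre coordinate $x$, the piece of $i$ has $h=x^2y$ and $\phi=\psi(y)$ with $\psi(0)=t_e$. Consider the total space of $\mathcal O_{\bP^1}(-2)$, with charts $(x,y)$ and $(x',y')=(1/x,x^2y)$. The functions $h=x^2y=y'$ and $\phi=\psi(y)=\psi(x'^2y')$ are holomorphic near its zero section. By (\ref{hphi}) they define a piece for $j$, which matches the piece of $i$ by construction. All remaining edges are non-flat.

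\smallskip
In both cases Lemma~\ref{glue} gives the required morphism. The last assertion follows from Corollary~\ref{global}.
\end{proof}

\begin{Example}{\rm
Let $f,g$ be coprime reduced binary forms of degrees $a,b$, with $a+b\ge3$, and let $m=\gcd(a,b)$. The graph has one vertex, with $c_1=a+b-2$ and $d_1=ab/m$. Up to constant factors, the initial Newton polynomials in this class are exactly the products
\[
\prod_j\bigl(v^{a/m}-t_ju^{b/m}\bigr)^{mr_j},\qquad \sum_j r_j=a+b-2,\quad 0<r_j<ab/m,
\]
with distinct $t_j\in\bC^*$. A non-degenerate one occurs if and only if $m=1$.}
\end{Example}

\noindent The hypothesis of Theorem~\ref{all} cannot be dropped.

\begin{Example}{\rm
Let $S$ be the surface $z^2=((v-u)^3-u^9)(v+u)$ and let $\varphi=(u,v)$. The substitution $v=u(1+y)$, $z=u^2z_1$ gives $z_1^2=(y^3-u^6)(2+y)$, which has a simple elliptic singularity. So $\Gamma$ consists of a rational curve $E_1$ with four arrows and an elliptic curve $E_2$ meeting it at one point $P$. Here $V_1=V_2=(1,1)$, $d_1=2$ and $d_2=0$. Formula (\ref{R}) reads $R_{(1,1)}=B_1+2[t_e]$.

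Exactly one labelling gives $R_{(1,1)}=2[1]+[2]+[3]$. In a morphism with this labelling, $\Phi_1-1$ would have a simple zero at $P$. Near $P$ the divisor of $\phi-1$ would then be $E_2$. So $(\phi-1)/f$ would restrict to a function on the elliptic curve $E_2$ with a single simple pole, which is impossible.}
\end{Example}

\section{The general case}\label{general}

We first show that a flat edge nearly always produces a multiple root.

\begin{Lemma}\label{flat}
Let $K$ be a cluster containing a double point of $\Sigma$. If $\nu(K)\le1$, then $K$ is a leaf $E_j$ with $m_j=1$, and its neighbour $E_i$ has $m_i=2$.
\end{Lemma}

\begin{proof}
If $K$ were a point, it would lie on two non-constant curves, and (\ref{nu}) would give $\nu(K)\ge2$. So $K$ is a union of constant curves. At least one edge leaves $K$. All such edges are flat and end at non-constant vertices. Let $M\ge1$ be the sum, over these edges, of the numbers $m_i$ at their outer ends. By (\ref{nu}),
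\begin{equation}\label{bound}
1\ge\nu(K)\ge M+\sum_{E_i\subset K}m_ic_i .
\end{equation}
At a constant vertex, (\ref{balance}) reads
\begin{equation}\label{balance-m}
\sum_{j\sim i}m_j=-E_i^2\,m_i .
\end{equation}

The only negative terms in (\ref{bound}) come from leaves, for which $c_i=-1$. Starting from a leaf $E_1\subset K$, follow the chain $E_1,E_2,\dots$ up to the first vertex $E_{r+1}$ that is a node or is non-constant. Such a vertex exists because $\Gamma$ has arrows. We call $E_1,\dots,E_r$ a \emph{tail} attached to $E_{r+1}$. Its curves have self-intersection at most $-2$. With $m_0=0$, relation (\ref{balance-m}) gives $m_{s+1}-m_s\ge m_s-m_{s-1}$ for $1\le s\le r$. Therefore
\begin{equation}\label{tail}
m_{r+1}\ge(r+1)\,m_1 .
\end{equation}
If $E_{r+1}$ is non-constant, then $K$ is this tail, and $1\ge m_{r+1}-m_1\ge rm_1$. Hence $r=m_1=1$ and $m_2=2$, as claimed.

It remains to exclude the case where every tail in $K$ is attached to a node in $K$. Such a node $i$ carries at most $\val(i)-1$ tails, since $\Gamma$ has arrows. By (\ref{tail}), the node and its tails contribute to (\ref{bound}) at least
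\[
m_ic_i-(\val(i)-1)\frac{m_i}{2}=\frac{m_i}{2}\,\bigl(4p_i+\val(i)-3\bigr)\ge0 .
\]
So $M=1$ and all these contributions vanish. Thus every node $i$ in $K$ is rational of valence three and carries two tails. By (\ref{tail}) each of them is a single leaf $j$ with $m_j=m_i/2$.

If $K$ has no node, it has no leaf either. It is then a chain with two edges leaving it, so $M\ge2$. If $K$ has a node $i$, follow its third edge through the constant vertices of valence two. By (\ref{balance-m}), $m_i$ divides $m_j$ for every vertex $j$ that we reach, including the last one. That last vertex is neither a leaf nor a node of $K$, since otherwise $\Gamma$ would have no arrows. So it is non-constant, and $M\ge m_i\ge2$. Both cases contradict $M=1$.
\end{proof}

\begin{Proposition}\label{necessary}
If $\cD$ is non-degenerate, then $\Gamma$ is mild.
\end{Proposition}

\begin{proof}
By Proposition~\ref{local}, $\nu(K)\le1$ for every cluster. The double point of a flat edge lies in a cluster, so Lemma~\ref{flat} gives (M1).

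Let $i$ have positive genus or at least three non-flat edges. By Lemma~\ref{leaves} it is non-constant. Hence $\varepsilon_i\ge2$ and $\deg B_i=2p_i-2+\varepsilon_i>0$. So $\Phi_i$ has a critical point $P$ with value in $\bC^*$. If $P$ were a double point, its cluster $K$ would be a leaf, with $\nu(K)=2\,\mult_P\Phi_i-1\ge3$. Therefore $\{P\}$ is a cluster, and $m_i(\mult_P\Phi_i-1)\le1$ gives $m_i=1$.
\end{proof}

\noindent For mild graphs Theorem~\ref{all} takes a simple form.

\begin{Proposition}\label{mild}
Let $\Gamma$ be mild. The families of root divisors in the class of $\varphi$ are exactly those of the form
\[
R_w=\sum_{\text{nodes } i:\ w_i=w}A_i ,
\]
where each $A_i$ is an arbitrary effective divisor on $\bC^*$ of degree $c_i$ with coefficients at most $d_i+m_i-2$.
\end{Proposition}

\begin{proof}
We evaluate (\ref{R}) for an arbitrary labelling. A vertex that is neither a node nor a leaf is rational of valence two, and it is non-constant by Lemma~\ref{leaves}. Both its edges are non-flat, so $B_i=T_i=0$.

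A node with $m_i=1$ has no flat edge, by (M1). It contributes $A_i=B_i$, of degree $c_i$, and (L2) says that $0\le A_i(t)\le d_i-1$.

A node with $m_i>1$ is rational with two non-flat edges, by (M2) and Lemma~\ref{leaves}. So $B_i=0$ and there are $c_i$ flat edges at $i$. By (M1), $m_i=2$ and each flat edge $e$ leads to a leaf, which contributes $-[t_e]$. The node and its leaves together contribute $A_i=2T_i-T_i=T_i$, and (L2) says that $A_i(t)\le d_i$.

Every leaf has been counted, and Definition~\ref{labelling} imposes no other conditions. Theorem~\ref{all} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{necessary}, mildness is necessary in both (i) and (ii). Assume that $\Gamma$ is mild and apply Proposition~\ref{mild}. For every node $d_i+m_i-2\ge1$, because $\varphi$ itself provides a divisor $A_i$ of positive degree. So we may take all the $A_i$ reduced and with disjoint supports. This proves (i).

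All choices of the $A_i$ give reduced divisors $R_w$ if and only if no two nodes have the same weight and no $A_i$ can have a multiple point. The latter means that $c_i=1$ or $d_i+m_i-2=1$. The last equality is equivalent to $m_id_i=2$. This proves (ii).
\end{proof}

\begin{Example}\label{ex-cone}{\rm
Let $S$ be the cone $z^2=u^2-v^2$ and let $\varphi=(u,v)$, so that $\cD=u^2-v^2$. The graph has one rational vertex with four arrows, and $m_1=1$, $c_1=d_1=2$. By Theorem~\ref{main} every equisingular morphism has a non-degenerate discriminant. Yet $(1,1)$ is an interior lattice point of the compact edge.}
\end{Example}

\section{The plane and homology spheres}

In this section the link of $S$ is an integral homology sphere. Equivalently, $\Gamma$ is a tree of rational curves and the positive definite matrix $Q=(-E_i\cdot E_j)$, indexed by the vertices, has determinant $1$. Note that a vertex cannot carry two leaves of self-intersection $-2$, because the two corresponding rows of $Q$ would be congruent modulo $2$.

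\begin{Lemma}\label{split}
For every vertex $i$ there are an integer $\kappa>0$ and vectors $U_j\in\bZ_{\ge0}^2$, $j\sim i$, such that
\[
V_i=\sum_{j\sim i}U_j,\qquad \det(w_i,U_j)=\kappa\, n_{ij}.
\]
Moreover $U_j=0$ if the component $\Gamma_j$ of $\Gamma\setminus\{i\}$ containing $j$ has no arrow.
\end{Lemma}

\begin{proof}
Let $E_i^*$ be the compact cycle with $E_i^*\cdot E_i=-1$ and $E_i^*\cdot E_s=0$ for the other vertices $s$. Its coefficients are entries of $Q^{-1}$, so they are positive integers. Let $\kappa$ be the coefficient of $E_i$, and put $U_j=\sum(E_s\cdot E_i^*)V_s$, summed over the arrows $s$ of $\Gamma_j$. Intersecting $E_i^*$ with the divisors of $f$ and $g$ gives the first equality.

For $w=w_i$ we have $\dv\phi=\sum_s\det(w_i,V_s)E_s$, and $E_i$ does not occur in this sum. Let $\Theta_j$ be the part supported on $\Gamma_j$. Then $\Theta_j\cdot E_i=n_{ij}$, and $\Theta_j\cdot E_s=0$ for the other vertices $s$. Hence $\Theta_j\cdot E_i^*=\kappa n_{ij}$. On the other hand, the compact components of $\Theta_j$ are orthogonal to $E_i^*$, so $\Theta_j\cdot E_i^*=\det(w_i,U_j)$.
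\end{proof}

\begin{proof}[Proof of Theorem~\ref{plane}]
Condition (a) implies (b), because the degrees of the root divisors depend only on $\Gamma$. Clearly (b) implies (c).

Assume (b). By Theorem~\ref{main} the graph is mild and its nodes have different weights. By Proposition~\ref{mild} it suffices to show that $c_i=1$ for every node. A node with $m_i=2$ carries $c_i$ leaves. They have self-intersection $-2$ by (\ref{balance}), so $c_i=1$.

Suppose that a node has $m_i=1$ and $c_i\ge2$. It has at least four edges, all non-flat, and $d_i=2$ by Theorem~\ref{main}. So the numbers $n_{ij}$ are $1,-1,1,-1$. Let $U_1,\dots,U_4$ be the corresponding vectors of Lemma~\ref{split}. They are nonzero and non-negative, and $U_1+U_2$ and $U_3+U_4$ are proportional to $w_i$. Thus both sums are positive integral multiples of $w_i$. This gives $m_i\ge2$, a contradiction. Hence (b) implies (a).

Assume now that there are only two arrows and that (c) holds. Then $\Gamma$ is mild by Proposition~\ref{necessary}. Let $E_0,E_1,\dots,E_n,E_{n+1}$ be the path from the arrow of $f$ to the arrow of $g$. By Lemma~\ref{split} every edge leaving this path is flat. By (M1) it ends at a leaf of self-intersection $-2$. So the nodes lie on the path, and each has exactly one leaf, $m_i=2$ and $c_i=1$. By (\ref{balance}),
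\[
\det(V_s,V_{s+1})=\det(V_{s-1},V_s)=\dots=\det(V_0,V_1)>0\qquad(1\le s\le n).
\]
Thus the quotients $b_s/a_s$ increase strictly along the path, and the nodes have different weights. Proposition~\ref{mild} gives (a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{two}]
Suppose that $\cD$ is non-degenerate. By the last proof, the vertices form a path $E_1,\dots,E_n$ together with $r$ leaves of self-intersection $-2$. These are attached to $r$ different nodes, each with $m_i=2$. Since $f$ and $g$ are reduced, $a_i=(Q^{-1})_{1i}$ and $b_i=(Q^{-1})_{in}$.

For a tree with $\det Q=1$, Cramer's rule shows that $(Q^{-1})_{ij}$ is the principal minor of $Q$ obtained by deleting the path from $i$ to $j$ (see \cite[Section 20]{EN}). So the intersection multiplicity of the two branches is $b_1=2^r$. If $r\ge3$, the same formula shows that $4$ divides both $a_i$ and $b_i$ at the second node, contrary to $m_i=2$. Hence the intersection multiplicity is at most $4$. As both branches are singular, they have multiplicity two and different tangents.

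Conversely, take two branches with different tangents and semigroups $\langle2,q_1\rangle$, $\langle2,q_2\rangle$, where $q_1,q_2$ are odd. The first blow-up separates them. The resolution has two nodes, each of valence three with one leaf, and their vectors are $(2q_1,4)$ and $(4,2q_2)$. The leaves have vectors $(q_1,2)$ and $(2,q_2)$, and all other vertices have $c_i=0$. By Corollary~\ref{global}, $\deg R_w=1$ for these two weights and $R_w=0$ for the others. So $\cD$ is non-degenerate.
\end{proof}

\begin{Example}\label{ex-three}{\rm
Let $f=x$ and $g=((y-x)^2-x^3)((y+x)^2-cx^3)$ with $c\in\bC^*$. These morphisms are equisingular, and $fg=0$ has three branches. The roots of $\partial g/\partial y$ are $y=O(x^2)$ and $y=\pm x+O(x^2)$. Substituting them in $g$, we see that $\cD$ has the same initial Newton polynomial as
\[
(v-u^4)(v+4u^5)(v+4cu^5).
\]
So (a) fails for every $c$, while $\cD$ is non-degenerate exactly when $c\ne1$.}
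\end{Example}

\begin{thebibliography}{99}

\bibitem{A} M. Artin, \emph{On isolated rational singularities of surfaces}, Amer. J. Math. 88 (1966), 129--136.

\bibitem{DM1} F. Delgado, H. Maugendre, \emph{Pencils and critical locus on normal surfaces}, arXiv:1601.01647.

\bibitem{DM2} F. Delgado, H. Maugendre, \emph{On the image of a curve in a normal surface by a plane projection}, arXiv:2412.13970.

\bibitem{EKS} A. L. Edmonds, R. S. Kulkarni, R. E. Stong, \emph{Realizability of branched coverings of surfaces}, Trans. Amer. Math. Soc. 282 (1984), 773--790.

\bibitem{EN} D. Eisenbud, W. Neumann, \emph{Three-dimensional link theory and invariants of plane curve singularities}, Ann. of Math. Studies 110, Princeton University Press, 1985.

\bibitem{GGL} E. R. Garc\'{\i}a Barroso, J. Gwo\'zdziewicz, A. Lenarcik, \emph{Non-degeneracy of the discriminant}, arXiv:1211.2462.

\bibitem{GH} E. R. Garc\'{\i}a Barroso, M. F. Hern\'andez Iglesias, \emph{Topological type of discriminants of some special families}, arXiv:1912.05837.

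\bibitem{GP} E. R. Garc\'{\i}a Barroso, P. Popescu-Pampu, \emph{A Eudoxian study of discriminant curves associated to normal surface singularities}, arXiv:2410.21250.

\bibitem{Gr} H. Grauert, \emph{\"Uber Modifikationen und exzeptionelle analytische Mengen}, Math. Ann. 146 (1962), 331--368.

\bibitem{GGP} B. Gryszka, J. Gwo\'zdziewicz, A. Parusi\'nski, \emph{Initial Newton polynomial of the discriminant}, arXiv:2104.08567.

\bibitem{Gw} J. Gwo\'zdziewicz, \emph{Invariance of the jacobian Newton diagram}, arXiv:1103.3723.

\bibitem{K} A. G. Kouchnirenko, \emph{Poly\`edres de Newton et nombres de Milnor}, Invent. Math. 32 (1976), 1--31.

\bibitem{Mi} F. Michel, \emph{Jacobian curves for normal complex surfaces}, in: Singularities II, Contemp. Math. 475 (2008), 135--150.

\bibitem{T} B. Teissier, \emph{Vari\'et\'es polaires I. Invariants polaires des singularit\'es d'hypersurfaces}, Invent. Math. 40 (1977), 267--292.

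\end{thebibliography}

\end{document}
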